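\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Almost}{Almost}
\DeclareMathOperator{\Gen}{Gen}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}

\title[TWO RANDOM AUTOMORPHISMS INTERPRET ARITHMETIC]{TWO RANDOM AUTOMORPHISMS OF $\overline{\mathbb{F}}_q$ INTERPRET ARITHMETIC}
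\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}
We show that for almost all pairs $\sigma,\tau\in\Gal(\overline{\F}_q/\F_q)$, the structure $(\overline{\F}_q,\sigma,\tau)$ interprets $(\N,+,\cdot)$, by formulas that do not depend on the pair. This extends to finite base fields a 1986 theorem of Cherlin and Jarden \cite{CJ86} on infinite finitely generated fields. Hrushovski proved that the almost sure theory of $\overline{\F}_q$ with one automorphism is decidable. We find that with two or more it is equivalent to true arithmetic, and that the probabilities of sentences are exactly the arithmetical real numbers in $[0,1]$. The proof studies the solutions of a linear relation among three Galois conjugates, using Drinfeld modules on curves with a point of high multiplicity. We also determine the complexity of the theory of a comeager set of automorphisms and of the theory of all automorphisms.

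\section{Introduction}

The first-order properties of random elements of an absolute Galois group are a classical subject of field arithmetic. Let $K$ be a finitely generated field, and choose $\bs=(\sigma_1,\dots,\sigma_e)\in\Gal(K)^e$ according to Haar measure. For $K=\mathbb{Q}$, Jarden and Kiehne \cite{JK75} gave an algorithm that decides whether a sentence holds almost surely in the fixed field of $\bs$.

The situation changes when the automorphisms themselves are in the language. Write $\Almost(K,e)$ for the set of sentences true in $(\overline K,\sigma_1,\dots,\sigma_e)$ for almost all $\bs$, and $\Th(K,e)$ for the set of those true for all $\bs$. Cherlin and Jarden \cite{CJ86} (see also \cite[Ch.~29]{FJ08}) proved the following for \emph{infinite} $K$ and $e\geq2$.
\begin{enumerate}
\item The theories $\Almost(K,e)$ and $\Th(K,e)$ are undecidable.
\item Arithmetic can be interpreted in $\Almost(K,e)$.
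\end{enumerate}
Their theorem leaves the following problem.

\begin{question}\label{q:main}
Do (1) and (2) hold when $K$ is a finite field?
\end{question}

For one automorphism, the almost sure theory was determined by Hrushovski \cite{Hru04}. He showed that $(\overline{\F}_q,\sigma)$ is an existentially closed difference field for almost all $\sigma$, and also for a comeager set of $\sigma$. It follows that $\Almost(\F_q,1)$ is decidable. As far as we know, the case $e\geq2$ has remained open.

The method of Cherlin and Jarden takes place in the common fixed field of the $\sigma_i$. For infinite $K$ this field is almost surely pseudo algebraically closed, and torsion points over it supply definable finite sets. For finite $K$ and $e\geq2$ it is almost surely a finite field, so arithmetic has to be found somewhere else.

Our main result is Theorem \ref{thm:main}, which interprets arithmetic in almost every $(\overline{\F}_q,\sigma,\tau)$. Together with Theorem \ref{thm:all}, it answers Question \ref{q:main} affirmatively for all $e\geq 2$. The definable finite sets that we use are
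\begin{equation}\label{eq:X}
X_{u,v}=\{x\in\overline{\F}_q:\ \sigma(x)=x,\ \ \tau(x)=ux^q+vx\},\qquad u,v\in\overline{\F}_q .
\end{equation}
Almost surely, all of them are finite and their sizes are unbounded.

We go on to find the exact complexity of the theories above, and of the theory $\Gen(\F_q,e)$ of sentences true for a comeager set of $\bs$. The table gives the answer up to many-one equivalence. The two decidable entries are Hrushovski's.
\begin{center}
\medskip
\begin{tabular}{l|ll}
 & $e=1$ & $e\geq2$\\ \hline
$\Almost(\F_q,e)$ & decidable & true arithmetic\\
$\Gen(\F_q,e)$ & decidable & true arithmetic\\
$\Th(\F_q,e)$ & $\Pi^1_1$-complete & $\Pi^1_1$-complete
\end{tabular}
\medskip
\end{center}

Section \ref{sec:prelim} fixes notation and quotes two background results. Section \ref{sec:setup} gives a criterion for interpreting arithmetic and states Theorem \ref{thm:main}, and Section \ref{sec:proof} contains the proof. In Section \ref{sec:prob} we determine which real numbers are probabilities of sentences. In Section \ref{sec:generic} we treat $\Gen(\F_q,e)$ and $\Th(\F_q,e)$, using a second source of finite sets.

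\section{Preliminaries}\label{sec:prelim}

Throughout, $q$ is a power of a prime $p$, we write $\Omega=\overline{\F}_q$, and $\varphi(x)=x^q$. The map $a\mapsto\varphi^a$ identifies $\Zhat=\prod_\ell\Z_\ell$ with $G=\Gal(\Omega/\F_q)$. For $a\in\Zhat$, let $a_\ell$ be its component in $\Z_\ell$, let $\nu_p(a)$ be the valuation of $a_p$, and write $n\mid a$ if $a\in n\Zhat$. Then
\[
\Fix(\varphi^a)=\bigcup_{n\mid a}\F_{q^n}.
\]

Let $\mathcal L_e$ be the language of rings with $e$ additional unary function symbols. (Adding constants for the elements of $\F_q$ affects none of our results.) For a sentence $\theta$, possibly with parameters from $\Omega$, put
\[
[\theta]=\{\bs\in G^e:(\Omega,\bs)\models\theta\}.
\]
This set is Borel because $\Omega$ is countable, and $\Prob(\theta)$ denotes its Haar measure. A sentence without parameters belongs to $\Almost(\F_q,e)$, $\Gen(\F_q,e)$ or $\Th(\F_q,e)$ when $[\theta]$ has measure one, is comeager, or equals $G^e$, respectively. For $e\geq2$ we always write
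\[
\sigma=\sigma_1=\varphi^a,\qquad \tau=\sigma_2=\varphi^b .
\]

\emph{True arithmetic} is the first-order theory of $(\N,+,\cdot)$. A set is \emph{arithmetical} if it is definable in this structure, and a real number is \emph{arithmetical} if the set of rationals below it is.

Our first background result concerns the order $o(n)$ of $q$ in $(\Z/n\Z)^*$.

\begin{lemma}[Romanoff \cite{Rom34}]\label{lem:romanoff}
The series $\sum_{p\nmid n}\frac1{n\,o(n)}$ converges.
\end{lemma}

For the second, let $\Omega\{\varphi\}$ be the ring of maps $\sum_{i=0}^N c_i\varphi^i$ with $c_i\in\Omega$, under addition and composition.

\begin{lemma}[Drinfeld, Hayes]\label{lem:drinfeld}
Let $L$ be a function field in one variable over $\F_q$ with distinct places $\fp$ and $\infty$ of degree one. Let $A\subset L$ be the ring of functions regular away from $\infty$. There is an $\F_q$-algebra homomorphism $A\to\Omega\{\varphi\}$, $f\mapsto\rho_f$, with the following properties.
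\begin{enumerate}
\item For $f\neq0$, the element $\rho_f$ has degree $-\ord_\infty(f)$ in $\varphi$, and its coefficient of $\varphi^0$ is $f(\fp)$.
\item If $\fa\subset A$ is an ideal prime to $\fp$, then
\[
\rho[\fa]=\{y\in\Omega:\rho_f(y)=0\text{ for all }f\in\fa\}
\]
has the same dimension over $\F_q$ as $A/\fa$.
\end{enumerate}
\end{lemma}

Part (1) says that $\rho$ is a Drinfeld $A$-module of rank one and characteristic $\fp$. A sign-normalized module of rank one has coefficients integral over $A$ and leading coefficients in $\F_q^*$, and one obtains $\rho$ by reducing it at a prime above $\fp$; see \cite{Hay92} or \cite[Ch.~7]{Gos96}. Part (2) holds for every such module \cite[\S2]{Dri74}, \cite[\S4.5]{Gos96}.

\section{The Cherlin--Jarden Theorem over $\F_q$}\label{sec:setup}

To interpret arithmetic it is enough to define arbitrarily large finite sets and to code relations on them. This strategy goes back to \cite{CJ86}, and a version for pseudofinite difference fields appears in \cite{Zou18}. We use it in the following form.

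\begin{prop}\label{prop:criterion}
Suppose that three $\mathcal L_e$-formulas define in $(\Omega,\bs)$ an infinite subfield $E$ and two families of sets $X_{\bar u}$ and $Y_{\bar c}$, indexed by tuples from $\Omega$, such that:
\begin{enumerate}
\item every $X_{\bar u}$ is a finite subset of $E$;
\item the sizes $|X_{\bar u}|$ are unbounded;
\item for every finite $Z\subset E$, every subset of $Z$ has the form $Z\cap Y_{\bar c}$.
\end{enumerate}
Then $(\Omega,\bs)$ interprets $(\N,+,\cdot)$ without parameters, in such a way that $\bar u\mapsto|X_{\bar u}|$ is definable. The formulas that do this depend only on the three given ones.
\end{prop}

\begin{proof}
For a tuple $\alpha=(\bar u_1,\bar u_2,\bar u_3,t,\bar c)$, define the finite set
\[
R_\alpha=\{(x,y,z)\in X_{\bar u_1}\times X_{\bar u_2}\times X_{\bar u_3}:\ x+ty+t^2z\in Y_{\bar c}\}.
\]
For all but finitely many $t\in E$, the map $(x,y,z)\mapsto x+ty+t^2z$ is injective on $X_{\bar u_1}\times X_{\bar u_2}\times X_{\bar u_3}$. By (3), every subset of this product is therefore some $R_\alpha$.

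Let $D_\alpha$ be the projection of $R_\alpha$ to the first coordinate. The sets $D_\alpha$ are exactly the subsets of the sets $X_{\bar u}$, so $\alpha\mapsto|D_\alpha|$ maps onto $\N$ by (1) and (2). By quantifying over tuples we can quantify over all subsets of $D_\alpha\times D_\beta\times D_\gamma$, and, by projecting, over all binary relations between two of these sets. The following conditions are thus first-order in $\alpha,\beta,\gamma$.
\begin{itemize}
\item There is a bijection $D_\alpha\to D_\beta$.
\item There are injections $D_\alpha\to D_\gamma$ and $D_\beta\to D_\gamma$ whose images are disjoint and cover $D_\gamma$.
\item There is a bijection $D_\alpha\times D_\beta\to D_\gamma$.
\end{itemize}
They define equality, addition and multiplication of cardinalities. The condition $D_\alpha=X_{\bar u}$ is also first-order, which gives the definability of $\bar u\mapsto|X_{\bar u}|$.
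\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $e\geq2$. There is a fixed list of $\mathcal L_2$-formulas without parameters that interprets $(\N,+,\cdot)$ in $(\overline{\F}_q,\bs)$ for almost all $\bs\in G^e$. In particular, true arithmetic is many-one reducible to $\Almost(\F_q,e)$, and $\Almost(\F_q,e)$ is undecidable.
\end{theorem}

We will apply Proposition \ref{prop:criterion} with $E=\Fix(\sigma)$ and the sets $X_{u,v}$ of \eqref{eq:X}. Condition (3) is then a form of Duret's independence property \cite{Dur80}. In our setting it has a direct proof.

\begin{lemma}\label{lem:coding}
Suppose that $E=\Fix(\varphi^a)$ is infinite and $a_p\neq0$. Then the sets
\[
Y_{c,d}=\{x:\ (y^p-y)(d-x)=c\text{ for some }y\in E\}
\]
satisfy condition (3) of Proposition \ref{prop:criterion}.
\end{lemma}

\begin{proof}
Let $Z\subset E$ be finite. The rational functions $1/(T-x)$, $x\in Z$, have finitely many nontrivial $\F_p$-linear combinations, and each of these has finitely many zeros. Hence there is $d\in E\setminus Z$ such that the elements $1/(d-x)$ are linearly independent over $\F_p$.

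Choose $n\mid a$ with $Z\cup\{d\}\subset\F_{q^n}$ and $np\nmid a$. For $f\in\F_{q^n}$, the roots of $y^p-y=f$ lie in $\F_{q^n}$ if $\Tr_{\F_{q^n}/\F_p}(f)=0$. Otherwise each root generates $\F_{q^{np}}$ over $\F_{q^n}$, and so lies outside $E$. Thus for $c\in\F_{q^n}$,
\[
Z\cap Y_{c,d}=\Big\{x\in Z:\ \Tr_{\F_{q^n}/\F_p}\Big(\frac c{d-x}\Big)=0\Big\}.
\]
Since the trace form is nondegenerate, we can prescribe these traces arbitrarily by our choice of $c$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Conditions (1) and (2) of Proposition \ref{prop:criterion} remain to be checked. They will follow from Propositions \ref{prop:finite} and \ref{prop:large}, respectively.

\subsection{Finitely Many Solutions}

\begin{prop}\label{prop:finite}
For almost all $(a,b)\in\Zhat^2$, the set $X_{u,v}$ is finite for all $u,v\in\Omega$.
\end{prop}

\begin{proof}
Since $\Omega$ is countable, we may fix $u$ and $v$. Choose $m$ with $u,v\in\F_{q^m}$. We may also fix the residue $b_0\in\{0,\dots,m-1\}$ of $b$ modulo $m$. Write $b=b_0+mb'$. Then $(a,b')$ is Haar distributed on $\Zhat^2$.

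Regard $\Omega$ as an $\F_q[T]$-module in which $T$ acts as $\varphi^m$. This is a torsion module on which $T$ is invertible. It is therefore the direct sum of its primary components $\Omega_P$, where $P\neq T$ runs over the monic irreducible polynomials. The set $X=X_{u,v}$ is a submodule, because $\varphi^m$ fixes $u$ and $v$. Hence
\[
X=\bigoplus_P\,(X\cap\Omega_P).
\]
For each $P$ choose a root $\zeta_P\in\Omega^*$, and let $n_P$ be its multiplicative order. Then $P$ divides $T^{n_P}-1$.

We first show that each summand is finite if $a_p\neq0$, which holds almost surely. An element $x\in X\cap\Omega_P$ is killed by $(T^{n_P}-1)^{p^j}=T^{n_Pp^j}-1$ for some $j$. Its degree over $\F_q$ divides both $mn_Pp^j$ and $a$, so it divides $mn_Pp^{\nu_p(a)}$. This leaves finitely many possibilities for $x$.

It remains to show that almost surely only finitely many summands are nonzero. On the $\Omega$-vector space of functions $f:\Z\to\Omega$, define linear operators
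\[
(Sf)(i)=f(i+1),\qquad (Bf)(i)=\varphi^i(u)f(i+1)+\varphi^i(v)f(i).
\]
Both commute with $S^m$, so they preserve the $m$-dimensional space $W_P=\ker(S^m-\zeta_P)$. Let $\Sigma_P$ be the set of eigenvalues of $S^{-b_0}B$ on $W_P$. It has at most $m$ elements and does not depend on $(a,b')$. We claim that
\begin{equation}\label{eq:event}
X\cap\Omega_P\neq0\quad\Longrightarrow\quad n_P\mid a\ \text{ and }\ \zeta_P^{\,b'}\in\Sigma_P .
\end{equation}

Write $n=n_P$ and $\zeta=\zeta_P$. If $X\cap\Omega_P\neq0$, then some nonzero $x\in X$ is killed by $P$, and so $x\in\F_{q^{mn}}$. Choose integers $a_1\equiv a\pmod{mn}$ and $b_1\equiv b'\pmod n$. Applying $\varphi^i$ to the equations satisfied by $x$, we see that $f_0(i)=\varphi^i(x)$ is a solution of
\begin{equation}\label{eq:system}
P(S^m)f=0,\qquad S^{a_1}f=f,\qquad S^{b_0+mb_1}f=Bf .
\end{equation}
Put $P_1(T)=P(T)/(T-\zeta)$ and $f=P_1(S^m)f_0$. Then $f$ also solves \eqref{eq:system}, and $f\in W_P$.

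We check that $f\neq0$. Since $P$ is irreducible, the elements $\varphi^{mj}(x)$ with $0\leq j<\deg P$ are linearly independent over $\F_q$. Their Moore determinant $\det(\varphi^{i+mj}(x))_{0\leq i,j<\deg P}$ is therefore nonzero. So the functions $S^{mj}f_0$ with $0\leq j<\deg P$ are linearly independent over $\Omega$, and $f$ is a nontrivial combination of them.

The second equation in \eqref{eq:system} now gives $\zeta^{a_1}f=S^{ma_1}f=f$, so $n\mid a$. The third gives $S^{-b_0}Bf=\zeta^{b_1}f$, so $\zeta^{b'}\in\Sigma_P$. This proves \eqref{eq:event}.

The two conditions on the right of \eqref{eq:event} are independent, with probabilities $1/n_P$ and at most $m/n_P$. A polynomial $P$ with $n_P=n$ has degree $o(n)$ and divides $T^n-1$, so there are at most $n/o(n)$ of them. By Lemma \ref{lem:romanoff},
\[
\sum_P\frac m{n_P^2}\ \leq\ m\sum_{p\nmid n}\frac1{n\,o(n)}\ <\ \infty .
\]
The Borel--Cantelli lemma completes the proof.
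\end{proof}

\subsection{Relations with Many Solutions}

We next look for $u,v$ such that $\varphi^b(x)=ux^q+vx$ has many solutions in a given field $\F_{q^m}$. Trinomials of this shape that split completely over $\F_{q^m}$ are studied in \cite{MM19} and \cite{SZ20}. We need far fewer roots, but we need them for a typical residue $b$ modulo $m$.

Rather than solve for $u$ and $v$ directly, we first choose the algebraic relation that a certain operator with coefficients $u,v$ is to satisfy with $\varphi^m$. This choice is a linear problem. Lemma \ref{lem:drinfeld} then produces the operator. The passage from a curve to a pair of commuting operators is the one described by Mumford in \cite{Mum78}, following Krichever and Drinfeld.

\begin{prop}\label{prop:large}
Let $r\geq1$, let $m\neq p$ be a prime, and let $b$ be an integer. Suppose that
\begin{equation}\label{eq:noshort}
\alpha+b\gamma\not\equiv0\pmod m\quad\text{for all }(\alpha,\gamma)\in\Z^2\text{ with }0<\alpha^2+\gamma^2<(8r)^2.
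\end{equation}
Then there are $u,v\in\F_{q^m}$ such that $\varphi^b(x)=ux^q+vx$ has at least $q^r$ solutions $x\in\F_{q^m}$.
\end{prop}

\begin{proof}
Let $s\in\{0,\dots,m-1\}$ be the residue of $-b$. Applying \eqref{eq:noshort} to $(0,1)$ and $(-1,1)$ shows that $1\leq s\leq m-2$. Let $\Delta$ be the triangle with vertices $(s,0)$, $(s+1,0)$ and $(0,m)$. The integer points in its interior form the set
\[
I=\{(i,j)\in\Z^2:\ j>0,\ \ mi+sj>sm,\ \ mi+(s+1)j<(s+1)m\}.
\]
They all satisfy $i>0$ and $0<j<m$.

\medskip
\noindent\emph{Step 1: There are $c_{ij}\in\F_q$ such that}
\[
Q(z,w)=w^m+z^s+z^{s+1}+\sum_{(i,j)\in I}c_{ij}z^iw^j
\]
\emph{vanishes to order at least $r$ at $(1,1)$.}

The affine map $(i,j)\mapsto(mi+sj-sm,\,j)$ takes $\Z^2$ bijectively to the lattice
\[
\Lambda=\{(\alpha,\gamma)\in\Z^2:\alpha+b\gamma\equiv0\pmod m\},
\]
which has covolume $m$. It takes $\Delta$ to the triangle $\Delta'$ with vertices $(0,0)$, $(m,0)$, $(0,m)$, whose inradius is $m(1-1/\sqrt2)>m/4$.

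Let $e_1,e_2$ be a reduced basis of $\Lambda$, so that $|e_1|\leq|e_2|$ and $|e_1||e_2|\leq 2m/\sqrt3$. By \eqref{eq:noshort} we have $|e_1|\geq8r$, and hence $|e_2|<m/(4r)$. Choose $e_0\in\Lambda$ within distance $|e_2|$ of the incenter of $\Delta'$. The points
\[
e_0+ke_1+le_2,\qquad k,l\geq0,\quad k+l<r,
\]
are within $r|e_2|<m/4$ of the incenter, so they are interior to $\Delta'$.

Pulling back, we obtain Laurent monomials $M_0,M_1,M_2$ in $z,w$ with two properties. The exponents of $M_1$ and $M_2$ form a basis of $\Z^2$, and the exponent of $M_0M_1^kM_2^l$ lies in $I$ for all $k,l$ as above. Put
\[
R=\F_q[z^{\pm1},w^{\pm1}]=\F_q[M_1^{\pm1},M_2^{\pm1}],
\]
and let $J\subset R$ be the ideal $(z-1,w-1)=(M_1-1,M_2-1)$. The monomials $M_1^kM_2^l$ with $k,l\geq0$ and $k+l<r$ span $R/J^r$, and $M_0$ is a unit. So the monomials with exponents in $I$ span $R/J^r$, and we can choose the $c_{ij}$ to make $Q\in J^r$.

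\medskip
\noindent\emph{Step 2: The function field of $Q$.}

From now on let $w$ denote a root of $Q$ over $\F_q(z)$, and put $L=\F_q(z,w)$. View $Q$ as a monic polynomial in its second variable. By the inequalities defining $I$, its Newton polygons at $z=0$ and at $z=\infty$ are single segments. Therefore
\[
\ord(w)=\tfrac sm\ord(z)\ \text{ above }z=0,\qquad \ord(w)=\tfrac{s+1}m\ord(z)\ \text{ above }z=\infty .
\]
The prime $m$ divides neither $s$ nor $s+1$. It follows that $[L:\F_q(z)]=m$ and that both places are totally ramified. The places $\fp$ and $\infty$ above them have degree one, and
\begin{equation}\label{eq:orders}
\begin{aligned}
\ord_\fp(z)&=m, &\qquad \ord_\infty(z)&=-m,\\
\ord_\fp(w)&=s, &\qquad \ord_\infty(w)&=-(s+1).
\end{aligned}
\end{equation}
The extension $L/\F_q(z)$ is separable, since $m\neq p$. The ring $A$ of functions regular away from $\infty$ is the integral closure of $\F_q[z]$ in $L$, and it contains $w$.

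\medskip
\noindent\emph{Step 3: The ideal $\fa=(z-1,w-1)\subset A$ has codimension at least $r$.}

Put $t=z-1$. Let $w_1,\dots,w_m$ be the roots of $Q$ in an algebraic closure of $\F_q((t))$, whose valuation $\nu$ we normalize by $\nu(t)=1$. By Step 1, all coefficients of the following polynomial in $Y$ are divisible by $t^r$:
\[
Q(1+t,1+tY)=\prod_{i=1}^m\big(tY-(w_i-1)\big).
\]
Gauss's lemma gives $\sum_i\min\{1,\nu(w_i-1)\}\geq r$. A prime $\fq$ of $A$ above $t$ accounts for $\ord_\fq(t)\deg\fq$ of the roots $w_i$, and for each of these $\nu(w_i-1)=\ord_\fq(w-1)/\ord_\fq(t)$. Hence
\begin{align*}
\dim_{\F_q}A/\fa&=\sum_{\fq\mid t}\deg\fq\cdot\min\{\ord_\fq(t),\ord_\fq(w-1)\}\\
&=\sum_{i=1}^m\min\{1,\nu(w_i-1)\}\ \geq\ r .
\end{align*}

\medskip
\noindent\emph{Step 4: Construction of $u$ and $v$.}

Let $\rho$ be as in Lemma \ref{lem:drinfeld}. For nonzero $f\in A$, let $h(f)$ be the least exponent of $\varphi$ that occurs in $\rho_f$. Then $h$ extends to a valuation of $L$. It is nonnegative on $A$, and it is positive exactly on the elements of $A$ that vanish at $\fp$. So $h=c\cdot\ord_\fp$ for an integer $c\geq1$. By \eqref{eq:orders}, $cm=h(z)\leq\deg\rho_z=m$, and thus $c=1$.

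In particular $\rho_z=\kappa\varphi^m$ for some $\kappa\in\Omega^*$. Choose $\lambda$ with $\kappa\lambda^{q^m-1}=1$ and replace $\rho$ by $\lambda^{-1}\rho\lambda$. This changes neither $h$ nor the properties in Lemma \ref{lem:drinfeld}. By \eqref{eq:orders}, we now have
\[
\rho_z=\varphi^m,\qquad \rho_w=u\varphi^{s+1}+v\varphi^s
\]
for some $u,v\in\Omega$. These two operators commute, so $u,v\in\F_{q^m}$.

The ideal $\fa$ contains $z-1$, so it is prime to $\fp$. By Step 3 and Lemma \ref{lem:drinfeld}(2), the set $\rho[\fa]$ has at least $q^r$ elements. Each $y\in\rho[\fa]$ satisfies $\varphi^m(y)=y$ and $\rho_w(y)=y$. The element $x=\varphi^s(y)$ then lies in $\F_{q^m}$, and
\[
ux^q+vx=y=\varphi^{-s}(x)=\varphi^b(x). \qedhere
\]
\end{proof}

We now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Almost surely $a_p\neq0$. As $\ell$ ranges over the primes, the events $\ell\mid a$ are independent and have probability $1/\ell$. By the second Borel--Cantelli lemma, infinitely many of them occur almost surely. In that case $E=\Fix(\sigma)$ is infinite. So Lemma \ref{lem:coding} and Proposition \ref{prop:finite} show that conditions (3) and (1) of Proposition \ref{prop:criterion} hold almost surely.

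Fix a nonzero $(\alpha,\gamma)\in\Z^2$. For a prime $\ell>\max\{|\alpha|,|\gamma|\}$, the probability that $\ell$ divides both $a$ and $\alpha+b\gamma$ is at most $\ell^{-2}$. So almost surely, for each nonzero $(\alpha,\gamma)$, only finitely many primes divide both. For every $r$, all but finitely many of the primes $m\mid a$ then satisfy \eqref{eq:noshort}, with $b$ read modulo $m$. Choose such a prime $m\neq p$. Since $\F_{q^m}\subset E$, Proposition \ref{prop:large} gives $u,v$ with $|X_{u,v}|\geq q^r$. This is condition (2).

Proposition \ref{prop:criterion} now provides the interpretation. It translates each sentence $\chi$ of arithmetic, computably, into an $\mathcal L_2$-sentence $\chi^*$. We have $\Prob(\chi^*)=1$ if $\chi$ is true, and $\Prob(\chi^*)=0$ if $\chi$ is false.
\end{proof}

\begin{remark}\label{rem:fixed}\normalfont
The common fixed field of $\sigma$ and $\tau$ is $X_{0,1}$. It equals $\F_{q^g}$ exactly when $a\Zhat+b\Zhat=g\Zhat$. This has probability
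\[
\frac1{g^2}\prod_\ell\Big(1-\frac1{\ell^2}\Big)=\frac6{\pi^2g^2}.
\]
So this one set already has unbounded size as $(\sigma,\tau)$ varies. The role of Propositions \ref{prop:finite} and \ref{prop:large} is to obtain unbounded sizes within a single structure.
\end{remark}

\section{Probabilities of Sentences}\label{sec:prob}

Theorem \ref{thm:main} is a lower bound for the complexity of $\Almost(\F_q,e)$. In this section we match it with an upper bound, and we then find all values of $\Prob$. The probability function for infinite $K$ is studied in \cite{CJ86}.

Fix an enumeration of $\Omega$ in which the field operations are computable. If $\theta$ is a quantifier-free sentence with parameters in $\F_{q^n}$, then $[\theta]$ is a union of cosets of $(n\Zhat)^e$, and we can compute which cosets occur.

\begin{lemma}\label{lem:upper}
From an $\mathcal L_e$-sentence $\theta$ one can compute a formula of arithmetic that defines the set of rationals below $\Prob(\theta)$.
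\end{lemma}

\begin{proof}
We allow parameters. By induction on $n$, we construct one formula that defines the relation $x<\Prob(\theta)$ between rationals $x$ and sentences $\theta$ of quantifier rank at most $n$. For $n=0$ this relation is computable.

Let $\theta$ have rank at most $n+1$. Form $\theta_N$ by replacing each outermost quantifier with a disjunction or conjunction over the first $N$ elements of $\Omega$. Then $\theta_N$ has rank at most $n$. For each $\bs$, it has the same truth value as $\theta$ once $N$ is large. By dominated convergence, $\Prob(\theta)=\lim_N\Prob(\theta_N)$. This gives the formula for $n+1$ effectively from the formula for $n$.
\end{proof}

\begin{cor}\label{cor:almost}
For $e\geq2$, the theory $\Almost(\F_q,e)$ is many-one equivalent to true arithmetic.
\end{cor}

\begin{proof}
One reduction is Theorem \ref{thm:main}. For the other, Lemma \ref{lem:upper} expresses $\Prob(\theta)=1$ as a sentence of arithmetic.
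\end{proof}

\begin{theorem}\label{thm:prob}
Let $e\geq2$. A real number $x\in[0,1]$ equals $\Prob(\theta)$ for some $\mathcal L_e$-sentence $\theta$ if and only if $x$ is arithmetical.
\end{theorem}

\begin{proof}
($\Rightarrow$): This is Lemma \ref{lem:upper}.

($\Leftarrow$): Let $g$ be as in Remark \ref{rem:fixed}. Split the event $g=1$ into three events $C_1,C_2,C_3$ according to the nonzero residue of $(a,b)$ modulo $2$. For $j\geq2$, let $C_{j+2}$ be the event $g=j$. These events partition a set of full measure, and their probabilities are
\[
\mu_1=\mu_2=\mu_3=\frac2{\pi^2},\qquad \mu_{j+2}=\frac6{\pi^2j^2}\quad(j\geq2).
\]
The index $i$ with $\bs\in C_i$ is almost surely definable in the interpreted arithmetic, by a formula independent of $\bs$. Indeed, $|X_{0,1}|=q^g$ is definable, and the residues of $a$ and $b$ modulo $2$ are read off from the action on the roots of $T^{q^2}-T$. So for every arithmetical set $U$ of positive integers, some sentence has probability $\sum_{i\in U}\mu_i$.

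We have $\mu_i\leq\sum_{k>i}\mu_k$ for all $i$. For $i\leq3$ this follows from $2/\pi^2<1-6/\pi^2$. For the other indices it follows from $\sum_{k>j}k^{-2}>1/(j+1)>j^{-2}$, valid for $j\geq2$.

Now build $U$ greedily: put $i$ in $U$ if and only if $\mu_i+\sum_{k\in U,\,k<i}\mu_k\leq x$. By induction on $i$,
\[
0\ \leq\ x-\sum_{k\in U,\,k\leq i}\mu_k\ \leq\ \sum_{k>i}\mu_k ,
\]
and so $\sum_{i\in U}\mu_i=x$. The set $U$ is arithmetical, because $x$ is arithmetical and the $\mu_i$ are uniformly computable.
\end{proof}

\section{Generic and Arbitrary Automorphisms}\label{sec:generic}

For a comeager set of pairs $(\sigma,\tau)$ the field $X_{0,1}$ is infinite, so the family used in Section \ref{sec:proof} no longer consists of finite sets. An infinite fixed field, however, allows us to define the zeros of a rational function by means of a trace. The next lemma expresses the vanishing of this trace through the additive form of Hilbert's Theorem 90.

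\begin{lemma}\label{lem:trace}
Let $F$ be a field between $\F_q$ and $\Omega$, let $\eta\in G$, and put $k=F\cap\Fix(\eta)$. Suppose that $k$ is infinite, that $F/k$ is infinite, and that the power of $p$ dividing $[L:k]$ is bounded as $L$ ranges over the finite subextensions of $F/k$. For $c\in F$ and $d\in F\setminus k$, put
\[
Z_{c,d}=\{t\in k:\ (\eta(y)-y)(d-t)=c\text{ for some }y\in F\}.
\]
Then each $Z_{c,d}$ is either finite or equal to $k$, and every finite subset of $k$ is some $Z_{c,d}$.
\end{lemma}

\begin{proof}
Each finite subextension $L/k$ is cyclic, with Galois group generated by $\eta$. Call $L$ \emph{full} if the power of $p$ dividing $[L:k]$ is as large as possible. Every finite subset of $F$ lies in a full subextension.

Let $L$ be full and $f\in L$. We claim that $f\in(\eta-1)F$ if and only if $\Tr_{L/k}(f)=0$. If the trace vanishes, Hilbert's Theorem 90 gives $f\in(\eta-1)L$. Conversely, let $f=\eta(y)-y$ with $y\in F$, and put $L'=L(y)$. Then $0=\Tr_{L'/k}(f)=[L':L]\Tr_{L/k}(f)$, and $p\nmid[L':L]$. This proves the claim.

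Choose a full $L$ containing $c$ and $d$. By the claim, $Z_{c,d}$ is the set of zeros in $k$ of the rational function
\[
H(T)=\sum_{\gamma\in\Gal(L/k)}\frac{\gamma(c)}{\gamma(d)-T},
\]
which has no poles in $k$. This gives the first assertion.

Given a finite $Z\subset k$, put $h(T)=\prod_{t\in Z}(T-t)$. Choose $d\in F\setminus k$ whose minimal polynomial $P$ over $k$ has degree greater than $|Z|$, and choose a full $L$ containing $d$. Since the trace is surjective, there is $c\in L$ with $\Tr_{L/k(d)}(c)=-h(d)/P'(d)$. By partial fractions,
\[
H(T)=\sum_{P(d')=0}\frac{h(d')}{P'(d')\,(T-d')}=\frac{h(T)}{P(T)} .
\]
Hence $Z_{c,d}=Z$.
\end{proof}

Suppose that $F$ and $\eta$ are definable. Replace $Z_{c,d}$ by the empty set when it equals $k$, and also when $(c,d)\notin F\times(F\setminus k)$. This gives a definable family consisting of exactly the finite subsets of $k$. It can serve as both families in Proposition \ref{prop:criterion}, with $E=k$.

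\begin{theorem}\label{thm:generic}
Let $e\geq2$. There is a fixed list of $\mathcal L_2$-formulas without parameters that interprets $(\N,+,\cdot)$ in $(\overline{\F}_q,\bs)$ for a comeager set of $\bs$. The theory $\Gen(\F_q,e)$ is many-one equivalent to true arithmetic.
\end{theorem}

\begin{proof}
Each of the following conditions defines a dense $G_\delta$ subset of $G^e$:
\begin{itemize}
\item infinitely many primes divide both $a$ and $b$;
\item infinitely many primes divide $a$ but not $b$;
\item $a_p\neq0$.
\end{itemize}
They imply, in order, the three hypotheses of Lemma \ref{lem:trace} for $F=\Fix(\sigma)$ and $\eta=\tau$. Proposition \ref{prop:criterion} gives the interpretation, and with it a reduction of true arithmetic to $\Gen(\F_q,e)$.

For the reverse reduction we use the usual definability of forcing. Let $U$ and $V$ range over cosets of the subgroups $(n\Zhat)^e$, and write $U\Vdash\theta$ if $[\theta]$ is comeager in $U$. For atomic sentences with parameters this relation is computable. Since $\Omega$ is countable and Borel sets have the Baire property,
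\begin{align*}
U\Vdash\theta\wedge\theta'&\iff U\Vdash\theta\text{ and }U\Vdash\theta',\\
U\Vdash\forall x\,\theta(x)&\iff U\Vdash\theta(c)\text{ for all }c\in\Omega,\\
U\Vdash\neg\theta&\iff\text{no }V\subset U\text{ satisfies }V\Vdash\theta .
\end{align*}
Unwinding these rules turns $G^e\Vdash\theta$ into a sentence of arithmetic, computably in $\theta$.
\end{proof}

Our last result needs only one automorphism. It shows that the exceptional automorphisms in Hrushovski's theorem make the theory as complicated as it could be.

\begin{theorem}\label{thm:all}
If $a\neq0$ and $a_p=0$, then $(\overline{\F}_q,\varphi^a)$ interprets $(\N,+,\cdot)$. For every $e\geq1$, the theory $\Th(\F_q,e)$ is $\Pi^1_1$-complete.
\end{theorem}

\begin{proof}
Write $\sigma=\sigma_1=\varphi^a$ and $k=\Fix(\sigma)$. Suppose that $a\neq0$ and $a_p=0$. Then $k$ contains every $\F_{q^{p^j}}$, so $k$ is infinite and its finite extensions have degree prime to $p$. Since $\Zhat$ is torsion-free, $\sigma$ has infinite order, so $\Omega/k$ is infinite. Lemma \ref{lem:trace} applies with $F=\Omega$ and $\eta=\sigma$. Proposition \ref{prop:criterion} gives the first assertion, by formulas independent of $a$.

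These automorphisms are exactly the ones that satisfy the sentence
\[
\psi:\qquad \exists x\,(\sigma(x)\neq x)\ \wedge\ \neg\exists y\,(\sigma(y)-y=1).
\]
Indeed, a solution of $\sigma(y)-y=1$ has degree $p$ over $k$, so none exists if $a_p=0$. If $a_p\neq0$, then $k$ has an extension of degree $p$. In it $1$ has trace zero, and Hilbert's Theorem 90 gives a solution.

Let $\ell_0<\ell_1<\cdots$ be the primes greater than $\max\{p,3\}$, and put $U_\sigma=\{n\in\N:\ell_n\mid a\}$. Then $n\in U_\sigma$ if and only if some finite subset of $k$ is a field with $q^{\ell_n}$ elements. When $\psi$ holds, we can quantify over the finite subsets of $k$ and define their sizes. So $U_\sigma$ is definable in the interpreted arithmetic, by a formula independent of $\sigma$.

Every $U\subset\N$ equals $U_\sigma$ for some $\sigma$ satisfying $\psi$. To see this, take $a_\ell=0$ if $\ell=p$ or $\ell=\ell_n$ with $n\in U$, and take $a_\ell=1$ otherwise. At least one of $a_2,a_3$ is then nonzero.

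Now let $\chi(U)$ be a first-order sentence of arithmetic with an extra predicate $U$. Let $\chi^*$ be its translation, with $U$ read as $U_\sigma$. We have shown that
\[
\chi(U)\text{ holds for all }U\subset\N\quad\iff\quad(\psi\to\chi^*)\in\Th(\F_q,e).
\]
The set of $\chi$ satisfying the left side is $\Pi^1_1$-complete, so $\Th(\F_q,e)$ is $\Pi^1_1$-hard. On the other hand, the truth of $\theta$ in $(\Omega,\bs)$ is expressed by an arithmetical condition, computable from $\theta$, on the sequence of restrictions of $\bs$ to the fields $\F_{q^n}$. Quantifying over all such sequences shows that $\Th(\F_q,e)$ is $\Pi^1_1$.
\end{proof}

\end{document}
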